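\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Non-separable time-dependent Lorentzian geometry]{Recovery of Non-Separable Time-Dependent Lorentzian Geometry from a Partial Dirichlet-to-Neumann Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
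Chen, Jiang, Liu and Tao showed that the full finite-time Dirichlet-to-Neumann map of $c^{-2}\partial_t^2-\Delta_g$ determines $g$ and $c$ when $c(x,t)=a(x)b(t)$. We extend their theorem to all speeds that are analytic in time and merely smooth in space. The measurements may be confined to any open part of the boundary. Only one of the two media has to satisfy a round-trip condition, which for separable speeds and full data is their sharp visibility condition. The same method recovers a fully anisotropic time-dependent metric $-dt^2+h(x,t)$ from an equation in divergence form. In contrast with earlier results on time-analytic principal parts, no geometric control is assumed, so trapping and conjugate points are allowed.
\end{abstract}

\maketitle

\section{Introduction and main results}

The light cones of a wave equation are those of a Lorentzian metric. This paper is about recovering that metric from boundary measurements when the cones change in time. Throughout, $M$ is a smooth compact connected manifold of dimension $n\ge2$ with nonempty boundary, $\Gamma\subset\partial M$ is open and nonempty, and $T>0$. Let $\mathcal D_T(\Gamma)$ be the space of smooth functions on $\partial M\times[0,T]$ supported in $\Gamma\times(0,T]$. Given a smooth Riemannian metric $g$, a positive $c\in C^\infty(M\times[0,T])$ and $f\in\mathcal D_T(\Gamma)$, solve
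\begin{equation}\label{eq:wave}
c^{-2}\partial_t^2u-\Delta_gu=0,\qquad u|_{t=0}=\partial_tu|_{t=0}=0,\qquad u|_{\partial M\times(0,T)}=f,
\end{equation}
and put $\Lambda_{g,c}f=\partial_{\nu_g}u|_{\Gamma\times(0,T)}$. The associated Lorentzian metric is $\G=-c^2dt^2+g$.

The speed is \emph{separable} if $c(x,t)=a(x)b(t)$ with $a,b>0$. A smooth function or tensor on $M\times[0,T]$ is \emph{time-analytic} if every point of $(0,T)$ has a complex neighborhood $D$ such that it extends smoothly to $M\times D$, holomorphically in the second variable. Time-analytic speeds are dense among smooth ones. They include travelling modulations such as $a_0(x)+a_1(x)\cos(t+a_2(x))$, whose rays cannot in general be made stationary by a change of clock.

\subsection{Main theorems}

\begin{definition}
A \emph{round trip with turning time $t_0$} is a piecewise smooth path $\gamma:[0,1]\to M$, together with an increasing function $t_-$ and a decreasing function $t_+$ from $[0,1]$ to $(0,T)$, such that $t_-(1)<t_0<t_+(1)$ and both curves $s\mapsto(\gamma(s),t_\pm(s))$ are piecewise smooth and timelike. We call $M$ \emph{visible from $\Gamma$} if, for some $t_0$, every point of $M$ is the end $\gamma(1)$ of a round trip with turning time $t_0$ and $\gamma(0)\in\Gamma$.
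\end{definition}

If $c\ge a(x)b(t)>0$, then $M$ is visible from $\Gamma$ as soon as
\begin{equation}\label{eq:vis}
\int_0^Tb(t)\,dt>2\max_{x\in M}\operatorname{dist}_{a^{-2}g}(x,\Gamma).
\end{equation}
To see this, use $\int_0^tb$ as the time variable and turn at its midpoint. For $c=ab$, the same change of variable shows that visibility is equivalent to \eqref{eq:vis}.

\begin{theorem}\label{thm:main}
For $j=1,2$, let $M_j,\Gamma_j,g_j,c_j$ be as above, and suppose that each $c_j$ is separable or time-analytic. Let $\varphi:\Gamma_1\to\Gamma_2$ be a diffeomorphism such that
\[
\Lambda_{g_1,c_1}(f\circ\varphi)=(\Lambda_{g_2,c_2}f)\circ\varphi,\qquad f\in\mathcal D_T(\Gamma_2).
\]
If $M_1$ is visible from $\Gamma_1$, then $\varphi$ extends to a diffeomorphism $\Phi:M_1\to M_2$ with
\[
\Phi^*g_2=\lambda g_1,\qquad c_2(\Phi(x),t)^2=\lambda(x)c_1(x,t)^2\quad\text{on }M_1\times[0,T].
\]
Here $\lambda\equiv1$ if $n\ge3$. If $n=2$, then $\lambda\in C^\infty(M_1)$ is positive and equals $1$ on $\Gamma_1$.
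\end{theorem}

The main theorem of \cite{CJLT} is the case in which $n\ge3$, both speeds are separable, $\Gamma_j=\partial M_j$, and both media satisfy \eqref{eq:vis}.

In our second result the time dependence is fully anisotropic. Let $\mu$ be a smooth positive density on $M$ and $h=h(x,t)$ a family of Riemannian metrics. Replace the equation in \eqref{eq:wave} by
\begin{equation}\label{eq:div}
\partial_t^2u-\operatorname{div}_\mu\nabla_{h(t)}u=0 .
\end{equation}
Now $\G=-dt^2+h$, and the measurement is the flux density $\mathcal Bf=\frac{d\mu}{dV_h}\,\partial_{\nu_h}u\,dS_h$ on $\Gamma\times(0,T)$.

\begin{theorem}\label{thm:aniso}
Let $h_1,h_2$ be time-analytic, and let $\varphi:\Gamma_1\to\Gamma_2$ be a diffeomorphism with $\mathcal B_1(f\circ\varphi)=\varphi^*(\mathcal B_2f)$ for all $f\in\mathcal D_T(\Gamma_2)$. If $M_1$ is visible from $\Gamma_1$, then $\varphi$ extends to a diffeomorphism $\Phi:M_1\to M_2$ with $\Phi^*\mu_2=\mu_1$ and $\Phi^*h_2(t)=h_1(t)$ for all $t\in[0,T]$.
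\end{theorem}

Speeds that are only smooth, and not separable, are not covered. We return to this in Section~\ref{sec:scope}.

\subsection{Motivation and related results}

For static media, uniqueness in the optimal time comes from the boundary control method \cite{Be,BK}. Chen, Jiang, Liu and Tao \cite{CJLT} reduce separable speeds to that case by a Volterra transmutation, and we use their reduction for the separable part of Theorem~\ref{thm:main}.

The closest results without separability are due to Eskin, who treats time-analytic lower-order terms in \cite{E07} and time-analytic Lorentzian metrics in \cite{E17}. His operators are more general than ours. However, he assumes the Bardos--Lebeau--Rauch control condition, which excludes trapped rays, and an observation time that includes the control time. For smooth time dependence, one can recover boundary jets and scattering data \cite{SY}, potentials under curvature bounds \cite{AFO}, and metrics when one of them is close to the Minkowski metric \cite{ORS}. Counterexamples on noncompact domains are given in \cite{OS}.

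Geometric control enters \cite{E17} in the comparison of the norms of the waves that one source generates in two media with equal data. In static media an energy identity does this. We use a positivity property of positive-frequency waves instead. It is approximate, but its error is exponentially small at a fixed rate. The cost of controlling a wave just beyond the region already recovered is exponentially large at an arbitrarily small rate. The two facts together suffice.

Several ingredients are adapted from other work. The positive-frequency spaces are a finite-dimensional version of the Wick rotation of G\'erard and Wrochna \cite{GW}. A kernel that solves the first equation in one variable and the second in the other, continued from a cross, is central to the recent work \cite{OAI} on the elliptic Calder\'on problem; we use no result of that paper. Trading a frequency for an extra variable goes back to \cite{LR}, and recognizing a point source by its support appears in \cite{AFO}. The exterior cap and the continuation of isometries follow \cite{LaU}.

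\subsection{Organization of the paper}

Section~\ref{sec:red} puts both equations in one form and converts boundary data into interior data. Section~\ref{sec:transfer} transfers waves between the two media across the boundary of a known region. Section~\ref{sec:local} shows that the transfer is a change of spatial variables. Section~\ref{sec:global} globalizes this and proves the theorems, and Section~\ref{sec:scope} discusses their sharpness.

\section{Reduction of the boundary measurements to interior data}\label{sec:red}

A \emph{model} on $M$ consists of a smooth positive density $\mu$, a time-analytic function $\rho>0$ and a time-analytic family $h$ of Riemannian metrics. Its operator and Lorentzian metric are
\[
P=\partial_t\rho\,\partial_t-\Delta_t,\qquad \Delta_t=\operatorname{div}_\mu\nabla_{h(t)},\qquad \G=-\rho^{-1}dt^2+h .
\]
Its boundary response $\mathcal B$ is defined as for \eqref{eq:div}. Fix $t_0\in(0,T)$. A model is of \emph{type I} if $h=g$ is independent of $t$, $\mu=dV_g$, and, when $n=2$, $\rho(\cdot,t_0)=1$. It is of \emph{type II} if $\rho=1$. Both theorems will follow from the next one.

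\begin{theorem}\label{thm:models}
Suppose that two models of the same type have responses that agree under a diffeomorphism $\varphi:\Gamma_1\to\Gamma_2$, and that $M_1$ is visible from $\Gamma_1$ with turning time $t_0$. Then $\varphi$ extends to a diffeomorphism $\Phi:M_1\to M_2$ with $\Phi^*(\mu_2,\rho_2,h_2)=(\mu_1,\rho_1,h_1)$.
\end{theorem}

\subsection{The propagator and unique continuation}

The operator $P$ is symmetric for the bilinear pairing $\langle F,u\rangle=\int Fu\,d\mu\,dt$. Let $E$ be its retarded minus its advanced Dirichlet Green operator. Then $E$ is antisymmetric and $PE=0$. Every solution of $Pv=0$ vanishing on $\partial M$ satisfies
\begin{equation}\label{eq:sigma}
\langle F,v\rangle=\sigma(EF,v),\qquad \sigma(u,v):=\int_M\rho\,(u_tv-uv_t)\,d\mu ,
\end{equation}
where $\sigma$ may be evaluated at any time. We also write $E(p,p')$ for the kernel. Near an interior point $p'$, the solution $E(\cdot,p')$ is supported in the causal cone of $p'$ and is singular on the whole light cone.

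We use the theorem of Tataru, Robbiano--Zuily and H\"ormander in the following form \cite{Ta,RZ}, \cite[Section~1.2]{LL}.

\begin{itemize}
\item[(UC)] Let $L$ have time-analytic coefficients and the same principal part as $P$. If a smooth solution of $Lu=0$ vanishes on one side of a timelike hypersurface near a point of that hypersurface, then it vanishes near the point.
\end{itemize}

Its standard global form holds on any manifold without boundary that carries such coefficients.

\begin{lemma}\label{lem:tube}
Let $u$ be a smooth solution of $Pu=0$ on an open set. Let $t\mapsto(x_s(t),t)$, $0\le s\le1$, be a continuous family of Lipschitz curves in this set, with common endpoints outside $\supp u$ and with $\rho|\dot x_s|_h^2\le1-\varepsilon$ for some $\varepsilon>0$. If the curve $s=0$ avoids $\supp u$, so do all the others.
\end{lemma}

\begin{proof}
Otherwise, take $s$ slightly below the first parameter of contact. Smooth $x_s$ to a curve $x(t)$ that still avoids $\supp u$ and has $\rho|\dot x|^2_h\le1-\varepsilon/2$. The minimum over $\supp u$ of $\phi(x,t)=\operatorname{dist}_{h(t)}(x,x(t))$ is positive, as small as we wish, and attained at a time strictly between the endpoints. There $|d_x\phi|_h=1$ and $|\phi_t|\le|\dot x|_h+C\phi$, so the level set of $\phi$ is timelike. This contradicts (UC).
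\end{proof}

\subsection{Boundary determination and a common cap}

Identify $\Gamma_1$ with $\Gamma_2=:\Gamma$, and use the boundary normal coordinates $(y,x_n)$ of $h_j(t_0)$ on $M_j$.

\begin{lemma}\label{lem:jets}
Under the hypotheses of Theorem~\ref{thm:models}, the coefficients of the two models have the same Taylor series in $x_n$ on $\Gamma\times[0,T]$.
\end{lemma}

\begin{proof}
Consider an operator $-m^{-1}\partial_n(m\partial_n)+Q$ with $Q=-m^{-1}\partial_\alpha(mq^{\alpha\beta}\partial_\beta)$, where $\alpha,\beta$ run over the directions tangent to the lateral boundary. Let $q$ be the principal symbol of $Q$. In the elliptic region $q>0$ the response is the classical pseudodifferential operator $m\Lambda|_{x_n=0}$, where
\[
\Lambda^2-\partial_n\Lambda-(\partial_n\log m)\Lambda=Q
\]
modulo smoothing operators. This is the usual elliptic factorization; see the proof of \cite[Lemma~2.2]{CJLT} and compare \cite{SY}. Solving recursively as in \cite{LeU} gives the homogeneous terms
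\[
\Lambda_1=\sqrt q,\qquad \Lambda_{1-k}=\frac{\partial_n^k(m^2q)}{m^2(2\sqrt q)^{k+1}}+R_k\quad(k\ge1),
\]
where $R_k$ involves fewer than $k$ normal derivatives of $m$ and $q$. By induction, the response determines the Taylor series of $(m,q)$ in any class in which $(m,q)$ is a smooth function of the quadratic form $m^2q$.

In type I, $m^2=\det g$, and $m^2q$ consists of the tangential matrix $g^{-1}\det g$ and the function $\rho\det g$. The matrix has determinant $(\det g)^{n-2}$, which yields $\det g$ if $n\ge3$. If $n=2$, we obtain $\det g$ from $\rho(\cdot,t_0)=1$.

In type II, let $\widetilde\G$ be the conformal multiple of $\G$ with $\widetilde\G^{-1}dV_{\widetilde\G}=\G^{-1}d\mu\,dt$. Then $P$ is a multiple of the wave operator of $\widetilde\G$. In the boundary normal coordinates of $\widetilde\G$, the above applies with $m^2=|\det q|^{-1}$, and $|\det(m^2q)|=m^{2n-2}$ determines $m$. Hence the map $\Psi$ that matches these coordinates for the two models is an isometry up to errors that are flat at the boundary. The function $t$ solves both equations and has zero normal derivative. So $t\circ\Psi-t$ has zero Cauchy data and solves the equation up to a flat error, and is therefore flat. Thus, up to flat errors, $\Psi$ preserves $t$ and the orthogonal direction $\partial_t$, so it has the form $X\times\operatorname{Id}$. The map $X$ then preserves $\mu$ and $h$ to infinite order, and hence also the normal coordinates of $h(t_0)$.
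\end{proof}

Take a small $\beta\in C_c^\infty(\Gamma)$ with $\beta\ge0$, and attach the cap $\cO=\{-\beta(y)<x_n<0\}$ to $M_j$. This gives a compact manifold $\widehat M_j$. Extend $\log\rho_1$, $h_1$ and $\log(d\mu_1/dV_{h_1(t_0)})$ to $x_n<0$ by Seeley's reflection formula. It acts only in $x_n$, so it preserves time-analyticity and type. By Lemma~\ref{lem:jets}, the same extension serves for the second model. From now on $E_j$ refers to $\widehat M_j$. We claim that
\begin{equation}\label{eq:cap}
E_1=E_2\quad\text{on }(\cO\times(0,T))^2 .
\end{equation}
Let $u_1$ be the retarded solution on $\widehat M_1$ with a source in $C_c^\infty(\cO\times(0,T))$. Its trace on $\partial M_1$ lies in $\mathcal D_T(\Gamma)$. The solution on $M_2$ with this trace has the same Cauchy data as $u_1$ on $\Gamma$, and so the same Taylor series. Gluing it to $u_1|_\cO$ gives the retarded solution on $\widehat M_2$. The retarded kernels therefore agree on the cap, and so do their transposes, the advanced kernels.

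\section{Local transfer of waves between the two media}\label{sec:transfer}

In this section and the next we translate time so that $t_0=0$, and we work under the following hypothesis on two models.

\begin{itemize}
\item[(L)] Interior charts of $M_1$ and $M_2$ are identified with an open set in $\R^n$ that contains the closure of a ball $\Omega$, with $0\in\partial\Omega$. For some $I=[-r,r]$, the coefficients agree on $\Omega\times I$, and $E_1=E_2$ on $(\Omega\times I)^2$.
\end{itemize}

\begin{proposition}\label{prop:transfer}
Under {\rm(L)} there are a neighborhood $V$ of the origin in spacetime and continuous linear maps $K_1,K_2:C_c^\infty(V)\to C^\infty(V)$ such that $P_jK_j=0$,
\[
K_1F=E_2F\ \text{ and }\ K_2F=E_1F\ \text{ over }\Omega,\qquad \langle F',K_1F\rangle_1=-\langle F,K_2F'\rangle_2 .
\]
\end{proposition}

Decrease $r$ so that the coefficients are holomorphic in a complex time $z$ near $|z|\le2r$. Decrease it further so that $\rho(x,z)$ and $h^{ab}(x,z)\xi_a\bar\xi_b$, for $\xi\neq0$, are nonzero with arguments in $[-\pi/8,\pi/8]$.

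A \emph{source} is an element of $C_c^\infty((-r,r);H^{-1}(M))$. By density, (L) extends to sources supported in a compact subset of $\Omega$. If $Pu=F_0+F_1$, where $u$ and $F_1$ vanish near $t=-r$ and $u$ vanishes on $\partial M$, the energy estimate reads
\begin{equation}\label{eq:energy}
\|u_t(t)\|_{L^2}+\|u(t)\|_{H^1}\le C\int_{-r}^t\bigl(\|F_0\|_{L^2}+\|\partial_tF_1\|_{H^{-1}}\bigr).
\end{equation}
Put $[u]_m=\max_{k\le m}\sup_{t\in I}\|\partial_t^ku(t)\|_{L^2(M)}$. For sources $H,H'$, elliptic regularity shows that $EH$ is smooth, and together with \eqref{eq:sigma} it gives
\begin{equation}\label{eq:basic}
\|EH\|_{H^m(M\times I)}\le C_m[EH]_{m+1},\qquad |\langle H,EH'\rangle|\le C[EH]_1[EH']_1 .
\end{equation}

\subsection{Positivity and a Bernstein inequality}

Let $\triangle\subset\mathbb C$ be the closed triangle with vertices $-r$, $r$, $ir$.

\begin{lemma}\label{lem:pos}
Suppose that a source $H$ extends to a $C^1$ map $\triangle\to H^{-1}(M)$ that vanishes on the two upper sides. Then
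\[
[EH]_0^2\le C|\langle H,\overline{EH}\rangle|+C\int_\triangle\|\bar\partial H\|_{H^{-1}}^2 .
\]
\end{lemma}

\begin{proof}
Let $Y\subset H^1_0(M)$ be a finite-dimensional space spanned by real functions. The Galerkin projection of $Pv=0$ to $Y$ is a linear ordinary differential system. Its solutions are holomorphic in $|z|<2r$ and form a space $S$ of dimension $2\dim Y$. The form $\sigma$ is independent of $z$ on $S$, and $v^*(z)=\overline{v(\bar z)}$ maps $S$ to itself. Define a Hermitian form by
\[
\mathfrak q(v)=\frac1{2i}\sigma(v,v^*)=\operatorname{Im}\int_M\rho\,v'(t)\overline{v(t)}\,d\mu,\qquad t\in I.
\]

Let $v\in S^+:=\{v\in S:v(ir)=0\}$. Parametrize the segment from $ir$ to $t\in I$ as $z=ir+se$ with $|e|=1$, so that $\arg\bar e\in[\pi/4,3\pi/4]$. By the equation,
\[
\frac d{ds}\int_M\rho\,v'\bar v\,d\mu=\bar e\int_M\rho|v'|^2d\mu-e\int_Mh^{ab}\partial_av\,\partial_b\bar v\,d\mu .
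\]
Both terms on the right have arguments in $[\pi/8,7\pi/8]$. Taking imaginary parts and integrating gives
\[
\int_{[ir,t]}\bigl(\|v'\|_{L^2}^2+\|v\|_{H^1}^2\bigr)\,ds\le C\mathfrak q(v).
\]
These segments fill $\triangle$. Hence, with $C$ independent of $Y$,
\begin{equation}\label{eq:coer}
[v]_0^2+\int_\triangle\|v\|_{H^1}^2\le C\mathfrak q(v),\qquad v\in S^+ .
\end{equation}
So $\mathfrak q$ is positive definite on $S^+$ and negative definite on $S^-=(S^+)^*$. Counting dimensions gives $S=S^+\oplus S^-$. The sum is $\mathfrak q$-orthogonal, because $\sigma$ vanishes on $S^+\times S^+$.

Let $u=u_++u_-\in S$ be the Galerkin approximation of $EH$. Identity \eqref{eq:sigma} holds for $u$ and all $v\in S$. Taking $v=u_-^*\in S^+$ and using Stokes' formula and \eqref{eq:coer}, we get
\[
2|\mathfrak q(u_-)|=|\langle H,u_-^*\rangle|\le C\Bigl(\int_\triangle\|\bar\partial H\|_{H^{-1}}^2\Bigr)^{1/2}|\mathfrak q(u_-)|^{1/2}.
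\]
Also $\mathfrak q(u_+)=\mathfrak q(u)+|\mathfrak q(u_-)|$ and $2i\mathfrak q(u)=\langle H,\bar u\rangle$. Now \eqref{eq:coer}, applied to $u_+$ and $u_-^*$, proves the inequality for $u$. As $Y$ exhausts $H^1_0$, the approximations converge to $EH$ weakly-$*$ in $L^\infty(I;H^1_0)$, and the inequality passes to the limit.
\end{proof}

\begin{lemma}\label{lem:bern}
If a source satisfies $\|\partial_t^kH\|_{L^\infty H^{-1}}\le NC_0^kk!^2$ for all $k$, then for all integers $J>m\ge0$,
\[
[EH]_m\le C_mJ^{3m}\bigl([EH]_0+e^{-J}N\bigr),
\]
where $C_m$ is independent of $J$ and $N$.
\end{lemma}

\begin{proof}
Let $u$ be the retarded solution, and put $e_k=\|\partial_t^{k+1}u\|_{L^2}+\|\partial_t^ku\|_{H^1}$. Differentiate the equation $k\le J$ times. In \eqref{eq:energy}, put the commutator with $\rho$ into $F_0$, and put $\partial_t^kH$ and the commutator with $\Delta_t$ into $F_1$. Cauchy's estimates for the coefficients give
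\[
e_k(t)\le CNC_0^{k+1}(k+1)!^2+\int_{-r}^t\sum_{l=1}^{k+1}(C_1J)^le_{k+1-l}.
\]
Thus $e=\sum_{k\le J}(2C_1J)^{-k}e_k$ satisfies $e(t)\le C^JJ^JN+2C_1J\int_{-r}^te$. Gronwall's inequality gives $e_J\le C^JJ^{2J}N$. The advanced solution obeys the same bound.

On a subinterval of length $c_*/J$, with $c_*$ small and fixed, $EH$ therefore differs from its Taylor polynomial of degree $J-1$ by at most $C_mJ^{2m}e^{-J}N$ in $C^m(L^2)$. By Markov's inequality, each differentiation of this polynomial increases its supremum by a factor of at most $CJ^3$.
\end{proof}

\subsection{Observation at a prescribed frequency}

We need Tataru's Carleman estimate \cite[Theorem~2]{Ta}, as restated in \cite[Section~2.2]{LL}, in the transversally elliptic case.

\begin{itemize}
\item[(CE)] Let $\widetilde P$ be a second-order operator near $0\in\R_t\times\R^{n+1}$ with smooth complex coefficients that are analytic in $t$. Suppose that its principal symbol $p$ is positive definite on $\{\xi_t=0\}$. Let $\psi$ be a real quadratic polynomial and put $p_\psi=p(\cdot,\xi+i\tau d\psi)$. Assume that $(i\tau)^{-1}\{\overline{p_\psi},p_\psi\}>0$ over the origin whenever $\xi_t=0$, $\tau>0$ and $p_\psi=0$. Then there are $\epsilon,R,d_0,C>0$ such that, with $Q=e^{-\epsilon D_t^2/2\tau}e^{\tau\psi}$,
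\[
\|Qv\|_{L^2}\le C\bigl(\|Q\widetilde Pv\|_{L^2}+\|e^{\tau(\psi-d_0)}\widetilde Pv\|_{L^2}+\|e^{\tau(\psi-d_0)}v\|_{1,\tau}\bigr)
\]
for all $v\in C_c^\infty(B(0,R))$ and all large $\tau$. Here $\|v\|_{1,\tau}=\|\nabla v\|_{L^2}+\tau\|v\|_{L^2}$.
\end{itemize}

In the next lemma it is essential that $d$ does not depend on $\kappa$.

\begin{lemma}\label{lem:obs}
Fix one of the two models. There are $\epsilon>0$, $0<d<1$, $0<r_0<r/4$, and a cutoff $\chi\in C_c^\infty((-2r_0,2r_0))$ of Gevrey class $2$ that equals $1$ on $[-r_0,r_0]$, with the following property. For $\tau\ge1$ and $|\omega|\le r_0\tau/2$, put
\[
\cG u=e^{-\epsilon D_t^2/2\tau}\bigl(\chi(t)e^{i\omega t-\tau t^2/2}u\bigr).
\]
For every $\kappa>0$ there are $\delta,C>0$ and a first-order spatial operator $\mathcal C$ such that all smooth solutions of $Pu=0$ satisfy
\[
\|\cG u\|_{L^2(\{|x|<\delta\}\times\R)}\le Ce^{\kappa\tau}\bigl(\|\cG\mathcal Cu\|_{L^2}+e^{-d\tau}\|u\|_{H^1(M\times I)}\bigr).
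\]
The coefficients of $\mathcal C$ are real for real $t$, holomorphic near $|z|\le2r$, and supported in a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Add a real variable $y$ and let
\[
\widetilde P=(\partial_t+i\partial_y)\rho(\partial_t+i\partial_y)-\Delta_t .
\]
On $\xi_t=0$ its symbol is $\rho\xi_y^2+|\xi|_h^2$. Moreover, $\widetilde P(e^{i\omega(t+iy)}u)=e^{i\omega(t+iy)}Pu$.

Write $\Omega=\{\ell(x)>|x|^2\}$ with $\ell$ linear, and take
\[
\psi=\psi_0(x)-\tfrac12(t^2+y^2),\qquad\psi_0=\ell+A\ell^2-3|x|^2 .
\]
On the set where the bracket in (CE) must be positive, $\tau$ is comparable to $|\xi|+|\xi_y|$. There the term $A\ell^2$ contributes at least $16A\tau^2|\ell|_h^4$, and the other terms are $O(\tau^2)$. So (CE) applies for large $A$. Fix $r_0<\min(r,R)/4$ so small that $A|\ell|\le1$ for $|x|\le2r_0$.

Put $\eta=\kappa/6$ and $\zeta_1=\chi(|x|)$. Let $\zeta_2$ be a smooth function of $\ell-|x|^2$ that equals $1$ below $\eta$ and $0$ above $2\eta$. On the support of $\zeta_1\zeta_2$,
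\[
\psi_0\le2\max(\ell,0)-3|x|^2\le4\eta-|x|^2 .
\]
Choose $\delta$ so that $\zeta_1\zeta_2=1$ and $\psi_0\ge-\eta$ for $|x|<\delta$. Let $\mathcal C=\zeta_1[\Delta_t,\zeta_2]$, and apply (CE) to $v=\chi(t)\chi(y)\zeta_1\zeta_2e^{i\omega(t+iy)}u$.

The weight in $y$ is
\[
e^{-\omega y-\tau y^2/2}=\Pi\,e^{-\tau(y+\omega/\tau)^2/2},\qquad \Pi=e^{\omega^2/2\tau},\qquad|\omega/\tau|\le r_0/2 .
\]
Hence $C\|Qv\|\ge\tau^{-1/4}\Pi e^{-\eta\tau}\|\cG u\|_{L^2(|x|<\delta)}$. Next, $\widetilde Pv$ is the sum of $-\chi(t)\chi(y)e^{i\omega(t+iy)}\mathcal Cu$ and first-order terms in $u$ that are supported where one of $|t|,|y|,|x|$ is at least $r_0$. The first part contributes at most $C\Pi e^{4\eta\tau}\|\cG\mathcal Cu\|$ to $\|Q\widetilde Pv\|$. The other parts, and the last two terms of (CE), are at most $C\tau\Pi e^{(4\eta-d)\tau}\|u\|_{H^1}$ if $d\le\min(d_0,r_0^2/8)$. Dividing by $\Pi$ proves the lemma for large $\tau$. For bounded $\tau$ it is trivial.
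\end{proof}

\subsection{Approximate control in one medium with bounds in the other}

\begin{lemma}\label{lem:approx}
There is $d>0$ such that, for every $\kappa>0$, some neighborhood $V$ of the origin has the following property. For each $F\in C_c^\infty(V)$ there are sources $H_k$, $k\ge1$, supported in a compact subset of $\Omega$, with
\[
[E_2(H_k-F)]_1\le Ce^{-dk},\qquad[E_1H_k]_m\le C_me^{\kappa k}\quad(m\ge0).
\]
The constants may depend on $F$. The same holds with the two models exchanged.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:obs} to the second model. Let $V=\{|x|<\delta,\ |t|<\delta\}$, where $\delta<r_0$ may be decreased, and put $\alpha=\frac12+\frac1{4\epsilon}$. A \emph{packet} is a function
\[
f=\chi\cdot(F*\phi),\qquad\phi(t)=(\phi_0+\phi_1t)e^{i\omega t-\alpha\tau t^2},
\]
with convolution in time, $\tau\ge1$, $|\omega|\le r_0\tau/2$, and $\phi_0,\phi_1$ in a fixed bounded set.

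\step{Step 1: control of one packet.}
The transpose of $\cG$ is $\cG^tw=\chi e^{i\omega t-\tau t^2/2}e^{-\epsilon D_t^2/2\tau}w$. Since
\[
\tfrac12t^2-\alpha(t-s)^2=-\tfrac1{4\epsilon}(t-4\epsilon\alpha s)^2+(4\epsilon\alpha^2-\alpha)s^2,
\]
the function $e^{\tau t^2/2-i\omega t}(F*\phi)$ is a superposition of translates of $e^{-\tau t^2/4\epsilon}$, multiplied by affine functions, with coefficients $O(e^{C\delta^2\tau})$. The Fourier transform of this Gaussian is a multiple of $e^{-\epsilon\xi^2/\tau}$. So, for small $\delta$, we have $f=\cG^tw$ with $w$ supported in $|x|<\delta$ and $\|w\|_{L^2}\le Ce^{\kappa\tau}$. By Lemma~\ref{lem:obs},
\[
|\langle f,u\rangle|\le Ce^{2\kappa\tau}\bigl(\|\cG\mathcal Cu\|_{L^2}+e^{-d\tau}\|u\|_{H^1}\bigr)
\]
for all smooth solutions of $P_2u=0$. The Hahn--Banach theorem then gives $w'$ with $\|w'\|_{L^2}\le Ce^{2\kappa\tau}$ such that the source
\[
f^\sharp=\mathcal C^t\cG^tw'
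\]
satisfies $|\langle f^\sharp-f,u\rangle|\le Ce^{(2\kappa-d)\tau}\|u\|_{H^1}$. Take $u=E_2F'$ with $F'$ a test function. Since $\|u\|_{H^1}\le C\|F'\|_{L^1L^2}$, we obtain $[E_2(f^\sharp-f)]_0\le Ce^{(2\kappa-d)\tau}$.

Both $f$ and $f^\sharp$ are $\chi$ times a function that is holomorphic in $|z|<2r$ and bounded there by $Ce^{C\tau}$ in $H^{-1}$. Lemma~\ref{lem:bern}, with $J$ a large multiple of $\tau$, gives
\begin{equation}\label{eq:upgrade}
[E_jH]_m\le C_m\tau^{3m}\bigl([E_jH]_0+e^{-\tau}\bigr)\quad\text{for }H=f^\sharp\text{ and }H=f^\sharp-f .
\end{equation}
Also $[E_1f^\sharp]_0\le C\tau e^{2\kappa\tau}$ by \eqref{eq:energy}. Therefore
\begin{equation}\label{eq:low}
[E_2(f^\sharp-f)]_1\le Ce^{(3\kappa-d)\tau},\qquad[E_1f^\sharp]_m\le C_me^{3\kappa\tau}.
\end{equation}

\step{Step 2: packets of frequency $\pm r_0\tau/2$.}
We show that, for small $\kappa$, these packets satisfy
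\begin{equation}\label{eq:high}
[E_1f^\sharp]_m=O(\tau^{-\infty}).
\end{equation}
By complex conjugation we may take $\omega=r_0\tau/2$. Since $F$ is smooth, integration by parts gives $\|f\|_{L^2}=O(\tau^{-\infty})$. So $[E_2f^\sharp]_1=O(\tau^{-\infty})$ by \eqref{eq:low}. The source $f^\sharp$ is supported in $\Omega$, so (L) and \eqref{eq:basic} give
\[
|\langle f^\sharp,\overline{E_1f^\sharp}\rangle|=|\langle f^\sharp,\overline{E_2f^\sharp}\rangle|=O(\tau^{-\infty}).
\]
At $z=t+is$, the holomorphic factor of $f^\sharp$ has $H^{-1}$ norm at most
\[
Ce^{3\kappa\tau}\exp\Bigl(-\frac\tau2\bigl(r_0s+t^2-(1+\epsilon^{-1})s^2\bigr)\Bigr).
\]
Fix $0<r_1<1$ with $4r_1(1+\epsilon^{-1})\le1$, and extend $f^\sharp$ to $\triangle$ by replacing $\chi(t)$ with $\chi(t)\chi(s/r_1)$. On the support of $\bar\partial f^\sharp$ we have $0\le s\le2r_0r_1$, and either $|t|\ge r_0$ or $s\ge r_0r_1$. There
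\[
\|\bar\partial f^\sharp\|_{H^{-1}}\le Ce^{(3\kappa-d')\tau},\qquad d'=r_0^2r_1/4,
\]
and $d'$ is independent of $\kappa$. If $3\kappa<\min(d,d')$, Lemma~\ref{lem:pos} for the first model gives \eqref{eq:high} for $m=0$. The general case follows from \eqref{eq:upgrade}.

\step{Step 3: summation.}
Put
\[
\delta_\tau(t)=\frac1{2\pi}\int_{|\omega|\le r_0\tau/2}e^{i\omega t-\alpha\tau t^2}d\omega .
\]
Its Fourier transform is the indicator function of $[-r_0\tau/2,r_0\tau/2]$ convolved with a Gaussian probability density of variance $2\alpha\tau$. So $\chi\cdot(F*\delta_\tau)\to F$ in $L^2$ as $\tau\to\infty$. Moreover,
\[
\partial_\tau\delta_\tau=\frac1{2\pi}\sum_\pm\Bigl(\frac{r_0}2\pm i\alpha t\Bigr)e^{\pm ir_0\tau t/2-\alpha\tau t^2}.
\]
Hence $F$ is an integral over $|\omega|\le r_0k/2$ of packets with $\tau=k$, plus an absolutely convergent integral over $\tau\ge k$ of packets as in Step~2. Approximate these integrals by finite Riemann sums of mesh at most $1$, with $L^2$ error at most $e^{-k}$. Let $H_k$ be the result of replacing each packet $f$ in these sums by $f^\sharp$. By \eqref{eq:low} and \eqref{eq:high},
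\[
[E_2(H_k-F)]_1\le Cke^{(3\kappa-d)k},\qquad[E_1H_k]_m\le C_mke^{3\kappa k}.
\]
As $\kappa$ is arbitrarily small, the lemma follows with $d/2$ in place of $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Choose $d$, then $\kappa<d$, then $V$, so that both versions of Lemma~\ref{lem:approx} hold. Let $H_k$ approximate $F$ in the second model, and let $H_k'$ approximate $F'$ in the first. Put $D_k=H_{k+1}-H_k$. By (L) and \eqref{eq:basic},
\[
\langle F',E_1D_k\rangle_1=\langle F'-H_k',E_1D_k\rangle_1+\langle H_k',E_2D_k\rangle_2=O(e^{(\kappa-d)k}).
\]
This holds for every $F'\in C_c^\infty(V)$. By the Banach--Steinhaus theorem, on each $V'\Subset V$ the functions $E_1D_k$ are $O(e^{(\kappa-d)k})$ in some negative Sobolev space. They are also $O(e^{\kappa k})$ in $H^m$ for every $m$. Interpolating with $m$ large, we find that they decay exponentially in every Sobolev norm on $V'$.

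Thus $K_1F:=\lim E_1H_k$ exists in $C^\infty(V)$ and solves $P_1u=0$. Over $\Omega$ it equals $\lim E_2H_k=E_2F$. Define $K_2F'=\lim E_2H_k'$ in the same way. The same bounds give
\[
\langle F',K_1F\rangle_1=\lim\langle H_k',E_1H_k\rangle_1=-\lim\langle H_k,E_2H_k'\rangle_2=-\langle F,K_2F'\rangle_2 .
\]
This identity shows that $K_1$ and $K_2$ are independent of all choices, are linear, and have closed graphs. Hence they are continuous.
\end{proof}

\section{Local recovery of the light cones and the coefficients}\label{sec:local}

We now show that the transfer is composition with a conformal map, and that the form of the equations forces this map to act in space only.

\begin{proposition}\label{prop:local}
If two models of the same type satisfy {\rm(L)}, then there is a diffeomorphism $X$ between neighborhoods of $0\in\R^n$, equal to the identity on $\Omega$, such that $X^*(\mu_1,\rho_1,h_1)=(\mu_2,\rho_2,h_2)$ for all times.
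\end{proposition}

\begin{proof}
\step{Step 1: arrival times.}
Let $Z\subset\Omega$ be the ball of radius $\eta^2$ centered on the inner normal of $\Omega$ at distance $\eta$ from $0$. We take $\eta$ so small that all constructions below take place in a subset of $V$ that is a convex normal neighborhood for both $\G_1$ and $\G_2$. Let $W$ be a much smaller neighborhood of the origin. For $p\in W$ and $z\in Z$, let $\theta_j^-(p,z)<0<\theta_j^+(p,z)$ be the times at which the $\G_j$-light cone of $p$ meets the line $\{z\}\times\R$. These functions are smooth and have the following properties.
\begin{itemize}
\item[(a)] The covector $d_p\theta_j^\pm$ is null. It is positive on every future-directed causal vector that is not tangent to the null geodesic joining $p$ to $(z,\theta_j^\pm)$.
\item[(b)] If $p$ lies over $\overline\Omega$, these geodesics stay over $\overline\Omega$, so $\theta_1^\pm(p,z)=\theta_2^\pm(p,z)$.
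\item[(c)] As $z$ ranges over $Z$, the covectors $d_p\theta_j^\pm$ fill an open set of null directions, and so they span. After shrinking $W$, we can therefore choose $z_0^\pm,\dots,z_n^\pm\in Z$ such that, for each sign and each $j$, the functions $\theta_j^\pm(\cdot,z_i^\pm)$ are coordinates on $W$.
\end{itemize}
Put $\Theta_z^\pm(p_1,p_2)=\theta_1^\pm(p_1,z)-\theta_2^\pm(p_2,z)$.

\step{Step 2: the support of the kernel.}
Let $K(p_1,p_2)$ be the Schwartz kernel of $K_1$. We claim that
\begin{equation}\label{eq:sign}
\Theta_z^-\,\Theta_{z'}^+\ge0\quad\text{on }\supp K\cap(W\times W),\qquad z,z'\in Z .
\end{equation}
Suppose that $\Theta_z^->0>\Theta_{z'}^+$ at $(p_1,p_2)$. Choose $p^-=(z,t^-)$ and $p^+=(z',t^+)$ with
\[
\theta_2^-(p_2,z)<t^-<\theta_1^-(p_1,z),\qquad\theta_1^+(p_1,z')<t^+<\theta_2^+(p_2,z').
\]
The straight segment from $p^-$ to $p^+$ lies over $\Omega$. It is timelike, since $|z-z'|\le2\eta^2$ while $t^+-t^-$ is of size $\eta$. None of its points is $\G_2$-causally related to $p_2$, because $p^+$ is not in the causal future of $p_2$ and $p^-$ is not in its causal past. So, if $F$ is supported near $p_2$, then $K_1F=E_2F$ vanishes near the segment.

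Every point near $p_1$ lies on a $\G_1$-timelike curve from $p^-$ to $p^+$. Both this curve and the segment can be deformed, through uniformly timelike curves, to the geodesic from $p^-$ to $p^+$: one replaces a growing initial part by a geodesic. By Lemma~\ref{lem:tube}, $K_1F$ vanishes on a neighborhood of $p_1$ that does not depend on $F$. The case $\Theta_z^-<0<\Theta_{z'}^+$ is the same argument for $K_2=-K_1^t$. This proves \eqref{eq:sign}.

\step{Step 3: matching points.}
For $p_2$ near the origin, let $k=K(\cdot,p_2)$ be the distribution $F'\mapsto-K_2F'(p_2)$. It solves $P_1k=0$ and equals $E_2(\cdot,p_2)$ over $\Omega$. Follow the $\G_2$-null geodesic from $p_2$ forward until it lies over $z_0^+$, and then follow it backwards as a $\G_1$-geodesic $L$. By propagation of singularities, $L\subset\supp k$.

If $p_2=0$, then $L$ passes through the origin. There $\Theta_z^-=0$ by (b). Also $\Theta^-_z$ has positive derivative along $L$ by (a), because $L$ moves towards $Z$ while the geodesic from $(z,\theta_1^-)$ moves away from $Z$. So, for all $p_2$ near the origin and all $z\in Z$, the function $\Theta_z^-(\cdot,p_2)$ changes sign at a point $p_1(z)\in L\cap W$. By \eqref{eq:sign}, every $\Theta_{z'}^+(\cdot,p_2)$ vanishes at $p_1(z)$. By (c), this point does not depend on $z$. Calling it $\Psi(p_2)$, we have
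\[
\theta_1^\pm(\Psi(p),z)=\theta_2^\pm(p,z),\qquad z\in Z .
\]
By (b) and (c), $\Psi$ is a local diffeomorphism that equals the identity over $\overline\Omega$. It pulls back an open set of null covectors to null covectors at each point, so it is conformal from $\G_2$ to $\G_1$.

\step{Step 4: $k$ is a point source.}
Put $p_1=\Psi(p_2)$, and let $\Sigma\subset W$ be the zero set of $\sum_{i,\pm}\Theta^\pm_{z_i^\pm}(\cdot,p_2)$. By (a) and (c), it is a spacelike hypersurface through $p_1$. Let $p\in W\cap\supp k$ with $p\ne p_1$. By (c), the sum has a nonzero term with superscript $+$ at $p$, and one with superscript $-$. By \eqref{eq:sign}, all its nonzero terms then have the same sign, so $p\notin\Sigma$.

The Cauchy data of $k$ on $\Sigma$ are therefore supported at $p_1$. In Gaussian coordinates they are $(A_0(D)\delta,A_1(D)\delta)$ for polynomials $A_0,A_1$. These are not both zero, since $p_1\in\supp k$. Let $\nu=\max(\deg A_0,\deg A_1-1)$. Modulo a smooth function, geometric optics writes $k$ near $p_1$ as a sum of two oscillatory integrals with classical amplitudes of order $\nu$. Their leading terms at $p_1$ are
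\[
\tfrac12\bigl(A_0^{(\nu)}(\xi)\pm A_1^{(\nu+1)}(\xi)/(i|\xi|)\bigr),
\]
where the superscripts denote homogeneous parts. Since $n\ge2$, the function $|\xi|$ is not rational on any open set. So each leading term is nonzero for a dense set of directions. Along a bicharacteristic issuing from $p_1$ in such a direction, $k$ is microlocally in $H^s$ exactly when $s<-\nu-n/2$; see \cite[Sections~25.1 and 26.1]{Ho}.

Choose such a bicharacteristic that reaches $Z$. There $k=E_2(\cdot,p_2)$, and the same computation gives this distribution the threshold $1-n/2$ at every point of its wave front set. Hence $\nu=-1$, so $A_0=0$ and $A_1$ is constant. It follows that $k=w(p_2)E_1(\cdot,\Psi(p_2))$ for a number $w(p_2)$, throughout the domain of dependence of $\Sigma$. For $p_2$ near the origin, this domain contains a fixed neighborhood $W'$ of the origin. Equivalently,
\[
K_2F'=w\cdot(E_1F')\circ\Psi\quad\text{near the origin},\qquad F'\in C_c^\infty(W').
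\]

Every germ at the origin of a smooth solution of $P_1u=0$ is of the form $E_1F'$ with $F'\in C_c^\infty(W')$. Indeed, cut off the Cauchy data of $u$ to a small ball, solve the equation, multiply by a steep smooth step function of time, and apply $P_1$. Taking $u=1$, we see that $w$ is a smooth solution of $P_2w=0$ that equals $1$ over $\Omega$. By (UC), $w=1$ near the origin. Consequently,
\begin{equation}\label{eq:comp}
P_1u=0\ \text{ near the origin}\quad\Longrightarrow\quad P_2(u\circ\Psi)=0\ \text{ near the origin}.
\end{equation}

\step{Step 5: removal of the spacetime gauge.}
Write $\Psi=(X,\vartheta)$, where $\vartheta$ is the time component.

In type II, take $u=t$ in \eqref{eq:comp}. Then $\vartheta=t$ by (UC). As $\Psi$ is conformal, it also preserves the direction $\partial_t$ orthogonal to the time slices. So $X$ is independent of $t$, and $X^*h_1=h_2$. The operators $\Psi^*P_1$ and $P_2$ now differ, up to sign, by the vector field $\nabla_{h_2}\log(X^*\mu_1/\mu_2)$. Apply \eqref{eq:comp} to $n+1$ solutions with independent differentials. This shows that the vector field vanishes. Thus $X^*\mu_1/\mu_2$ is constant, and it equals $1$ on $\Omega$.

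In type I, take for $u$ the members of a system of $g_1$-harmonic coordinates, and put $v=u\circ\Psi$. Then $v_t$ vanishes over $\Omega$ and solves $\partial_t^2(\rho_2v_t)=\Delta_{g_2}v_t$. By (UC), $v_t=0$, so $X$ is independent of $t$. The mixed terms in the relation $\Psi^*\G_1=\lambda\G_2$ then give $d_x\vartheta=0$. Hence $\vartheta=t$, because this holds over $\Omega$. The remaining terms give
\[
X^*g_1=\lambda g_2,\qquad\rho_2=\lambda\,\rho_1\circ\Psi,\qquad\lambda=\lambda(x).
\]
If $n=2$, the normalization of $\rho_j$ at the turning time gives $\lambda=1$. If $n\ge3$, the coordinates $v$ are harmonic for both $g_2$ and $\lambda g_2$. This forces $(n-2)\,d\lambda=0$, and again $\lambda=1$.

In both types the identities hold for $t$ near $0$, and hence for all times by analyticity.
\end{proof}

\section{Global recovery}\label{sec:global}

We return to the original time variable. Proposition~\ref{prop:local} lets us continue the identity map of the cap along round trips, and the propagator shows that the continuation is single-valued.

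\begin{proof}[Proof of Theorem~\ref{thm:models}]
By compactness, finitely many round trips from $\Gamma$, followed by short paths, reach all of $M_1$, and they do so with a common open interval $I_0\ni t_0$ contained in $(t_-(1),t_+(1))$. Choose the function $\beta$ defining the cap to be positive at their starting points. Prolong the paths into $\cO$ and push them slightly off $\partial\widehat M_1$. After shrinking $I_0$, every point of $\widehat M_1^\circ$ is then the end of a round trip in $\widehat M_1^\circ$ that starts in $\cO$ and has $I_0\subset(t_-(1),t_+(1))$.

Let $\cN$ be the space of germs of diffeomorphisms from $\widehat M_1^\circ$ to $\widehat M_2^\circ$ that match the coefficients for all times. They are isometries for $h_j(t_0)$, so they are determined by their $1$-jets. Hence $\cN$, with its sheaf topology, is a Hausdorff manifold. The source and target maps $\pi_j:\cN\to\widehat M_j^\circ$ are local diffeomorphisms, and they induce the same coefficients on $\cN$. We regard $\cO$ as a subset of $\cN$ through the germs of the identity. Let $\cA$ be the open set of pairs $(\xi,t)$ such that $\xi$ is the end of a round trip in $\cN$ from $\cO$ with $t_-(1)<t<t_+(1)$.

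\step{Step 1: equality of the propagators.}
A smooth solution on $\cN\times(0,T)$ that vanishes over $\cO$ vanishes on $\cA$. This is Lemma~\ref{lem:tube} for the curves that follow $\gamma$ up to $\gamma(s)$ on the schedule $t_-$, rest there, and return on the schedule $t_+$.

The distribution $\pi_1^*E_1-\pi_2^*E_2$ solves the equation in both variables, and it becomes smooth in either variable when tested in the other. Starting from \eqref{eq:cap} and continuing in one variable at a time, we obtain
\begin{equation}\label{eq:global}
\pi_1^*E_1=\pi_2^*E_2\quad\text{on }\cA\times\cA .
\end{equation}

\step{Step 2: injectivity and the boundary.}
For interior points $x,x'$, the pair $((x,t_0),(x',t_0))$ lies in $\supp E_j$ exactly when $x=x'$. So, on the open set $\cA_0=\{\xi:(\xi,t_0)\in\cA\}$, identity \eqref{eq:global} shows that $\pi_1\xi=\pi_1\xi'$ if and only if $\pi_2\xi=\pi_2\xi'$. Applying this to neighboring germs as well, we see that $\pi_1$ and $\pi_2$ are injective on $\cA_0$.

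Next let $I'\ni t_0$ be an open interval, and suppose that $\{\xi_k\}\times I'\subset\cA$ and $\pi_j\xi_k\to x_j\in\widehat M_j$. We claim that
\begin{equation}\label{eq:bdry}
x_1\in\partial\widehat M_1\quad\Longleftrightarrow\quad x_2\in\partial\widehat M_2 .
\end{equation}
By \eqref{eq:global} and continuity, $E_1(\pi_{1*}F)(x_1,t_0)=E_2(\pi_{2*}F)(x_2,t_0)$ for all $F\in C_c^\infty(\cA)$. If $x_2$ is a boundary point, the right side vanishes. Then $E_1((x_1,t_0),\cdot)$ vanishes near $\{\pi_1\xi_k\}\times I'$ for every $k$. If $x_1$ were interior, the light cone of $(x_1,t_0)$ would meet this set for large $k$, which is impossible. The converse is symmetric.

\step{Step 3: lifting round trips.}
Let $\gamma$ be a round trip in $\widehat M_1^\circ$ from $\cO$ with turning time $t_0$. Suppose that it has a lift $\tilde\gamma:[0,s_0)\to\cN$ starting in $\cO$. There are $R>0$ and an open interval $I'\ni t_0$ such that $\{\xi\}\times I'\subset\cA$ whenever $\xi$ is joined to a point of $\tilde\gamma$ by a path of $h(t_0)$-length less than $R$. By \eqref{eq:bdry}, $\pi_2\tilde\gamma$ stays away from $\partial\widehat M_2$. After decreasing $R$, normal coordinates for $h_j(t_0)$ therefore exist on the interior ball of radius $2R$ about $\pi_j\tilde\gamma(s)$, for all $s<s_0$ and both $j$.

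Fix $s<s_0$, and align the two coordinate systems by the germ $\tilde\gamma(s)$. Let $\Omega$ be the largest centered ball of radius at most $R$ on which the coefficients agree. Its radius is positive. By \eqref{eq:global}, hypothesis (L) holds at each point of $\partial\Omega$. The map $X$ of Proposition~\ref{prop:local} is an isometry that fixes $\Omega$ pointwise. It therefore fixes the radial geodesics, so it is the identity in these coordinates. By compactness of $\partial\Omega$ and maximality, $\Omega$ has radius $R$.

Since $R$ does not depend on $s$, the lift extends to $s_0$, and beyond it if $s_0<1$. So $\gamma$ lifts completely.

\step{Step 4: conclusion.}
By Steps 2 and 3, $\pi_1:\cA_0\to\widehat M_1^\circ$ is a diffeomorphism and $\cA_0\times I_0\subset\cA$. Thus $\Phi=\pi_2\circ(\pi_1|_{\cA_0})^{-1}$ is an injective local diffeomorphism that matches the coefficients. By \eqref{eq:bdry} its image is closed in $\widehat M_2^\circ$, so it is onto. Being an isometry of the interiors, $\Phi$ extends to the metric completions, and the extension is smooth in boundary normal coordinates.

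The map $\Phi$ is the identity on $\cO$. It therefore maps $M_1$ onto $M_2$ and equals $\varphi$ on $\{\beta>0\}$. Finally, repeat the construction with $\beta$ positive also at any given point of $\Gamma$. The new isometry agrees with $\Phi$ on an open subset of $\partial M_1$, and hence on all of $M_1$. So $\Phi=\varphi$ on $\Gamma$.
\end{proof}

Theorem~\ref{thm:aniso} is Theorem~\ref{thm:models} for type II.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The principal symbol of $\Lambda_{g,c}$ in the elliptic region is $(|\eta|_g^2-c^{-2}\omega^2)^{1/2}$ \cite[Lemma~2.2]{CJLT}. So $\varphi$ matches the induced boundary metrics, and it matches the speeds on $\Gamma_1\times[0,T]$. In particular, the flux densities $\partial_\nu u\,dS$ agree.

Suppose first that both speeds are time-analytic. If $u$ solves \eqref{eq:wave}, then $u_t$ solves $\partial_t(c^{-2}\partial_tv)=\Delta_gv$. Since $\partial_t$ maps $\mathcal D_T(\Gamma)$ onto itself, the models $(dV_{g_j},c_j^{-2},g_j)$ have equal responses. For $n\ge3$ they are of type I, and Theorem~\ref{thm:models} applies.

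For $n=2$, first multiply $g_j$ and $c_j^2$ by $c_j(\cdot,t_0)^{-2}$. This changes neither the solutions, nor the flux densities, nor the light cones, and it makes the models of type I. Theorem~\ref{thm:models} gives the conclusion with $\lambda(x)=c_2(\Phi(x),t_0)^2/c_1(x,t_0)^2$, which equals $1$ on $\Gamma_1$.

If one speed is separable and the other is time-analytic, then equality on $\Gamma_1\times[0,T]$ shows that the temporal factor is analytic. This reduces to the first case.

Finally, let $c_j=a_jb_j$, normalized by $b_j(0)=1$. Equality on the boundary gives $b_1=b_2=:b$. By \cite[Proposition~2.9 and its proof]{CJLT}, the Dirichlet-to-Neumann map of $(g_j,a_jb)$ on $(0,T)$ is conjugate to that of $(g_j,a_j)$ on $(0,\int_0^Tb)$. The conjugating operator is an isomorphism of the source spaces, acts only in time, and depends only on $b$. It therefore preserves supports in $\Gamma_j$ and commutes with restriction to $\Gamma_j$. So the static pairs $(g_j,a_j)$ have equal partial data, and the first is visible by \eqref{eq:vis}. Static speeds are time-analytic, so the first case applies to them. Multiplying by $b$ gives the assertion for $c_j$.
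\end{proof}

\section{Sharpness and remaining limitations}\label{sec:scope}

The observation time in Theorem~\ref{thm:main} cannot be shortened in general. By \cite[Theorem~1.3(iv)]{CJLT}, uniqueness already fails for $c=1$ and full data when \eqref{eq:vis} is replaced by equality. The factor $\lambda$ in dimension two is also unavoidable \cite[Theorem~1.3(i)]{CJLT}. Theorem~\ref{thm:main} shows that it is the only additional ambiguity in that dimension.

Some restriction on the time dependence is needed for a conclusion on all of $M\times[0,T]$, since a smooth speed can be changed at interior points near $t=0$ without affecting the data. The natural question for arbitrary smooth speeds is whether the data determine $g$ and $c$ at the points $(x,t_0)$ reached by round trips. We neither prove nor disprove this. Analyticity is used here for positivity and for unique continuation, and the latter can fail for wave operators with smooth time-dependent coefficients \cite{AB}.

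\end{document}
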